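\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathscr T}
\newcommand{\XX}{\mathscr X}
\newcommand{\YY}{\mathscr Y}
\newcommand{\RT}{\mathbf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}

\title{A short proof of the law of large numbers for the\\
growth-fragmentation-isolation process}
\author{Claude}
\date{Autonomous unpublished manuscript}

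\begin{document}
\maketitle

\begin{abstract}
In the contact tracing model of Bansaye, Gu and Yuan, a recursive tree grows,
its edges are cut, and its clusters are frozen at a rate proportional to their
size. We give a short, self-contained proof of their phase transition and of
their law of large numbers, almost surely and in $L^2$, for active and frozen
clusters and for all test functions of polynomial growth on trees. The proof
rests on two inequalities: cutting an edge does not decrease the mean number of
active vertices, and after one unit of time a fixed proportion of that mean
comes from clusters of size one. No spectral theorem and no limit theorem for
branching processes is used. We also recover the dependence of the Malthusian
exponent on the parameters.
\end{abstract}

\section{Introduction}

When a uniform edge is deleted from a random recursive tree, the two pieces are,
given their sizes, independent random recursive trees. This observation goes
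back to Meir and Moon \cite{MM} and underlies much of what is known about the
destruction of such trees \cite{BB}. Bansaye, Gu and Yuan \cite{BGY} combined
the deletion of edges with two other mechanisms: the tree grows, and its
connected components, called clusters, can be frozen. Their
growth-fragmentation-isolation (GFI) process describes an epidemic in which
contacts are gradually forgotten, and in which a positive test quarantines
everyone who can still be linked to the patient. Their main result is a phase
transition, with a strong law of large numbers for the clusters when the
epidemic survives. The aim of this paper is a short proof of that result.

The clusters form a branching process with infinitely many types and unbounded
rates, which raises two difficulties. The first is the long-time behavior of the
mean. In \cite{BGY} a cluster is reduced to its size and the non-conservative
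Harris theorem of \cite{BCGM} is applied, with a test function tuned so that
fragmentation offsets isolation. Gu, Shen and Zhang \cite{GSZ} recently treated
a more general growth rule directly on trees. They construct eigenvectors as
limits of finite-dimensional Perron--Frobenius vectors and combine this with the
Lyapunov method of \cite{BCGM}. Their law of large numbers holds almost surely
and in $L^1$, for test functions dominated by the right eigenfunction.

The second difficulty is almost sure convergence in continuous time for
unbounded test functions. In \cite{BGY} it comes from a many-to-two formula, an
argument of Athreya \cite{Ath}, a truncation and a coupling. Separate arguments
then handle the frozen clusters and the shapes of the clusters. The general
limit theorems of \cite{AH,BBC,AD} take the behavior of the mean as a
hypothesis. Bertoin \cite{Ber} studied a variant in which a contact can be lost
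only at the moment of infection. There every cluster starts from one vertex, and
Nerman's theorem \cite{Ner} applies directly.

Our starting point is to count vertices instead of clusters. Let $M_t$ be the
first moment semigroup on trees, let $x(T)$ be the number of vertices of $T$,
and let $\bullet$ be the one-vertex tree. We show that for $p\geq1$,
\begin{equation}\label{eq:two}
M_tx(T)\leq x(T)\,M_tx(\bullet)
\qquad\text{and}\qquad
M_1x^p(T)\leq K_p\,M_1\one_\bullet(T),
\end{equation}
with $K_p$ independent of $T$. Each inequality takes a few lines. Together they
make the oscillation of $M_tf/M_tx$ decay geometrically, which yields the
eigenvalue, both eigenvectors and the speed of convergence. For the second
difficulty, we write the statistics of active and of frozen clusters as sums
over past events. One application of Doob's inequality then covers all of them.

Several ingredients are borrowed. The contraction of ratios is the generalized
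Doeblin argument of Champagnat and Villemonais \cite{CV} and of Bansaye, Cloez
and Gabriel \cite{BCG}. Its use for this model is suggested after
Proposition~4.1 of \cite{BGY}, where the uniform comparison between initial
states is left as the obstacle. What we add is \eqref{eq:two}, which makes this
route work, on trees and for polynomial test functions. The coupling behind the
first inequality adapts to vertices the one that \cite[Lemma~6.2]{BGY} applies
to clusters. The time weight behind the second is the device known in kinetic
theory as creation of moments; see \cite{BG} for creation of moments in
growth-fragmentation equations. The telescoping sum in our $L^2$ estimate is
classical, see \cite{AH,BBC}. All these steps are proved below. From the general
theory we use only the compensation formula for Poisson processes, martingale
convergence, Doob's inequality and L\'evy's zero-one law.

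\medskip

We now define the model. Fix $\beta,\theta,\gamma>0$. The state is a finite
tree whose vertices are \emph{active} or \emph{inactive} and whose edges are
\emph{open} or \emph{closed}. A \emph{cluster} is a connected component for the
open edges. The process starts from one active vertex and has three kinds of
events.
\begin{itemize}
\item \emph{Growth.} At rate $\beta$, each active vertex gives birth to an
active vertex, joined to it by an open edge.
\item \emph{Fragmentation.} At rate $\gamma$, each open edge of an active
cluster is cut, that is, becomes closed.
\item \emph{Isolation.} At rate $\theta$, each active vertex is detected. Its
whole cluster then becomes inactive and never changes again.
\end{itemize}
Let $\XX_t$ and $\YY_t$ be the sets of active and of inactive clusters at time
$t$, and let $\tau=\inf\{t:\XX_t=\emptyset\}$. The process \emph{survives} if
$\tau=\infty$.

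\section{Main results}

The first result locates the phase transition.

\begin{theorem}[Malthusian exponent]\label{thm:malthus}
There is $\lambda\in\R$ such that, as $t\to\infty$,
\[
\frac1t\log\E|\XX_t|\longrightarrow\lambda,
\qquad
\frac1t\log\E|\YY_t|\longrightarrow\max(\lambda,0).
\]
Moreover, $\P[\tau=\infty]>0$ if and only if $\lambda>0$.
\end{theorem}

This is \cite[Theorem~2.1]{BGY} with one correction. The second limit is stated
there as $\lambda$, which cannot hold when $\lambda<0$ because $|\YY_t|$ is
nondecreasing.

To describe the clusters, let $\TT_n$ be the set of \emph{recursive trees} of
size $n$: trees on $\{1,\dots,n\}$ whose labels increase along every path from
the root $1$. Put $\TT=\bigcup_{n\geq1}\TT_n$ and $x(T)=|T|$. A cluster becomes
an element of $\TT$ once its vertices are numbered by order of birth. Let
$\RT_n$ be uniform on $\TT_n$. For a law $\nu$ on $\N_+=\{1,2,\dots\}$, let
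$\RT_\nu$ have size of law $\nu$ and be uniform given its size. Let $\B$ be the
space of functions $f:\TT\to\R$ such that $|f|\leq Cx^p$ for some $C$ and $p$,
and set
\[
\br{X_t,f}=\sum_{\mathcal C\in\XX_t}f(\mathcal C),
\qquad
\br{Y_t,f}=\sum_{\mathcal C\in\YY_t}f(\mathcal C).
\]

\begin{theorem}[Law of large numbers]\label{thm:lln}
Suppose $\lambda>0$. There are a law $\pi$ on $\N_+$ with finite moments of all
orders and a random variable $W\geq0$ such that, for every $f\in\B$,
\[
e^{-\lambda t}\br{X_t,f}\longrightarrow W\,\E[f(\RT_\pi)],
\qquad
e^{-\lambda t}\br{Y_t,f}\longrightarrow
\frac\theta\lambda\,W\,\E\big[|\RT_\pi|f(\RT_\pi)\big],
\]
almost surely and in $L^2$. The events $\{W>0\}$ and $\{\tau=\infty\}$ agree
almost surely.
\end{theorem}

For functions of the size alone, these are the limits in Theorem~2.2 and
Corollary~1 of \cite{BGY}. Dividing by the case $f=\one$ gives the ratio limits
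of those two statements, as well as \cite[Theorem~2.3]{BGY}:

\begin{corollary}[Empirical measure of clusters]\label{cor:ratio}
Suppose $\lambda>0$ and let $\widetilde\pi(n)=n\pi(n)/\sum_jj\pi(j)$. For every
$f\in\B$, almost surely on $\{\tau=\infty\}$,
\[
\frac{\br{X_t,f}}{|\XX_t|}\longrightarrow\E[f(\RT_\pi)],
\qquad
\frac{\br{Y_t,f}}{|\YY_t|}\longrightarrow\E[f(\RT_{\widetilde\pi})].
\]
\end{corollary}

The same tools give the complementary result \cite[Theorem~2.4]{BGY}, with
strict monotonicity.

\begin{theorem}[Dependence on the parameters]\label{thm:reg}
The exponent $\lambda$ is a continuous function of $(\beta,\theta,\gamma)$ and
takes positive, zero and negative values. It is strictly decreasing in $\theta$
and strictly increasing in $\gamma$. As a function of $\beta$, it is strictly
increasing, constant or strictly decreasing according as $\gamma>\theta$,
$\gamma=\theta$ or $\gamma<\theta$.
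\end{theorem}

Section~\ref{sec:pre} constructs the process and recalls why its clusters are
uniform. Section~\ref{sec:mean} proves \eqref{eq:two}, derives the first and
second moment estimates, and proves Theorem~\ref{thm:malthus}.
Theorem~\ref{thm:lln} is proved in Section~\ref{sec:strong} and
Theorem~\ref{thm:reg} in Section~\ref{sec:reg}. Section~\ref{sec:further}
discusses other initial conditions.

\section{Preliminaries}\label{sec:pre}

We write $\P_T$ and $\E_T$ for the process started from one active cluster
$T\in\TT$, so that $\P=\P_\bullet$. The tree $T+v$ is obtained by attaching a
new youngest vertex to $v$. Cutting the edge $e$ leaves the piece $T_e^0$, which
contains the root, and the piece $T_e^1$. Throughout, $p\geq1$, and $C$ is a
constant that may change from line to line but depends neither on time nor on
the tree at which a function is evaluated.

\subsection{Poisson clocks and sums over events}

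Give every potential vertex $v$ three independent Poisson clocks of rates
$\beta,\gamma,\theta$. The $k$th ring of the first creates the child named $vk$.
A ring of the second closes the edge from $v$ to its parent, if there is one. A
ring of the third is a detection. Rings are ignored when $v$ is unborn or
inactive. Let $(\F_t)$ be the filtration of the clocks. Given the past at a
finite stopping time, the active clusters evolve as independent GFI processes;
this is the branching property.

Under $\P_T$, the total number $S_t$ of vertices is dominated by a Yule process,
whose value at time $t$ is a sum of $|T|$ geometric variables of mean
$e^{\beta t}$. So there is no explosion. Since $\br{X_s,x^p}\leq S_t^p$ for
$s\leq t$, Minkowski's inequality gives
\begin{equation}\label{eq:yule}
\E_T\Big[\sup_{s\leq t}\br{X_s,x^p}^2\Big]\leq C_{p,t}\,|T|^{2p},
\qquad C_{p,t}<\infty.
\end{equation}

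A tree $T$ has fewer than $3|T|$ possible events $a$, each with a rate
$r_a\in\{\beta,\gamma,\theta\}$. Call a real function $g(T,a)$ a \emph{weight}
if $\max_a|g(\cdot,a)|\in\B$, and put $Qg(T)=\sum_ar_ag(T,a)$, so that
$Qg\in\B$. Let $A_t^g$ be the sum of the weights of all events up to time $t$.
It is a sum of integrals of predictable processes against the clocks. The
compensation formula for such integrals \cite[Section~II.3]{IW} states that
\begin{equation}\label{eq:comp}
N_t^g:=A_t^g-\int_0^t\br{X_s,Qg}\,\dd s
\ \text{ is a martingale,}\qquad
\E_T\big[(N^g_t)^2\big]=\int_0^t\E_T\br{X_s,Q(g^2)}\,\dd s,
\end{equation}
provided that $\int_0^t\E_T\br{X_s,Q(|g|+g^2)}\,\dd s<\infty$ for all $t$. This
condition holds by \eqref{eq:yule}.

We use two weights for each $f\in\B$. If $g$ is the change in $\br{X,f}$ caused
by the event, then $A_t^g=\br{X_t,f}-\br{X_0,f}$ and $Qg=\LL f$, where
\begin{equation}\label{eq:gen}
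\LL f(T)=\beta\sum_{v}\big(f(T+v)-f(T)\big)
+\gamma\sum_{e}\big(f(T_e^0)+f(T_e^1)-f(T)\big)-\theta|T|f(T).
\end{equation}
If $g(T,a)$ equals $f(T)$ for detections and $0$ otherwise, then
$A_t^g=\br{Y_t,f}$ and $Qg=\theta xf$.

\subsection{Random recursive trees}\label{sec:rrt}

We need two counts. First, $(T,v)\mapsto T+v$ is a bijection from the trees of
$\TT_n$ with a marked vertex onto $\TT_{n+1}$. Second, each pair in
$\TT_{n-j}\times\TT_j$ equals $(T_e^0,T_e^1)$ for exactly $\binom n{j+1}$ pairs
$(T,e)$. Indeed, to rebuild $(T,e)$ one chooses the $j$ labels of $T_e^1$ and a
label smaller than all of them to which this piece is attached. Hence, when a
uniform edge of $\RT_n$ is cut, the piece without the root has size $j$ with
probability
\begin{equation}\label{eq:split}
\binom n{j+1}\frac{(j-1)!\,(n-j-1)!}{(n-1)\,(n-1)!}
=\frac n{n-1}\cdot\frac1{j(j+1)},
\end{equation}
and given $j$ the two pieces are independent and uniform. This is the splitting
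property of \cite{MM,BB}. The next lemma follows
\cite[Proposition~3.2]{BGY} and serves only to identify the limit law.

\begin{lemma}\label{lem:unif}
The mean $\E_\bullet\br{X_t,\one_T}$ depends on $T$ only through $|T|$.
\end{lemma}

\begin{proof}
Number the clusters as they appear; at a cut, the piece with the root keeps its
number. For each event, record its time, its kind, the number of the cluster
and the resulting sizes. We claim that, given the first $k$ records, the active
clusters just after the $k$th event are independent and uniform of their sizes.
This is clear for $k=0$. The time, kind and cluster of the next event have rates
that depend only on sizes, so they are conditionally independent of the shapes.
The vertex or edge concerned is uniform in its cluster, and the two counts give
the claim for $k+1$. Since the time of the next event is conditionally
independent of the shapes, the claim remains true when we also condition on
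exactly $k$ events having occurred by time $t$. Summing over $k$ proves the
lemma.
\end{proof}

\section{First moment semigroup and Perron's root}\label{sec:mean}

\subsection{Semigroup and generator}

For $f\in\B$, set $M_tf(T)=\E_T\br{X_t,f}$ and $M_t(T,U)=M_t\one_U(T)$. By
\eqref{eq:yule} and the branching property, $(M_t)$ is a positive semigroup on
$\B$. Taking expectations in \eqref{eq:comp} gives
$M_tf=f+\int_0^tM_s\LL f\,\dd s$. So $M_tf(T)$ is continuous in $t$ for every
$f\in\B$, and applying this to $\LL f$ we get, pointwise on $\TT$,
\begin{equation}\label{eq:forward}
\partial_tM_tf=M_t\LL f.
\end{equation}
We now prove the two inequalities \eqref{eq:two}.

\begin{lemma}\label{lem:cut}
For every tree $T$ and edge $e$ of $T$, we have
$M_tx(T)\leq M_tx(T_e^0)+M_tx(T_e^1)$. Consequently
$M_tx\leq M_tx(\bullet)\,x$.
\end{lemma}

\begin{proof}
Run two processes with the same clocks, the first from $T$ and the second from
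$T$ with $e$ closed. We claim that every active cluster of the first process is,
as a set of vertices, a union of active clusters of the second, which we call
its parts. This holds at time $0$. A ring at a vertex that is not active in the
first process affects none of these clusters or parts. Consider a ring in an
active cluster $\mathcal C$ of the first process. A birth adds the same vertex
to $\mathcal C$ and to one of its parts. After a cut, the edge is closed in both
processes, so each part lies on one side of it. A detection makes $\mathcal C$
inactive and affects no part of another cluster. The claim is thus preserved.

So the first process never has more active vertices than the second. Taking
expectations gives the first assertion, and induction on $|T|$ gives the second.
\end{proof}

\begin{lemma}\label{lem:single}
We have $M_1x^p\leq K_p\,M_1\one_\bullet$, where the constant $K_p$ is locally
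bounded in $(\beta,\theta,\gamma)$.
\end{lemma}

\begin{proof}
We compare both sides with $\int_0^1M_s\one\,\dd s$. Since
$j^p+(n-j)^p\leq n^p$ and $n((n+1)^p-n^p)\leq2^pn^p$, we have
$\LL x^p\leq(2^p\beta-\theta x)x^p$. Hence, for $0\leq s\leq1$,
\[
\partial_s\big(s^{p+1}M_sx^p\big)
\leq M_s\big[(p+1+2^p\beta-\theta sx)(sx)^p\big]\leq b_p\,M_s\one,
\]
where $b_p=\max_{y\geq0}\,(p+1+2^p\beta-\theta y)y^p$.

Every tree $T\neq\bullet$ has a leaf that can be cut off, so
$\LL\one_\bullet(T)\geq\gamma$, while $\LL\one_\bullet(\bullet)=-\beta-\theta$.
With $\kappa=\beta+\theta+\gamma$, this reads
$(\LL+\kappa)\one_\bullet\geq\gamma\one$. Hence
\[
\partial_s\big(e^{\kappa s}M_s\one_\bullet\big)\geq\gamma\,M_s\one.
\]
Integrating both displays over $[0,1]$ gives
\[
M_1x^p\leq b_p\int_0^1M_s\one\,\dd s
\leq\frac{b_pe^\kappa}\gamma\,M_1\one_\bullet.\qedhere
\]
\end{proof}

\subsection{Perron's root and eigenvectors}

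\begin{proposition}\label{prop:perron}
There are $\lambda\in\R$, $\omega>0$, a function $0<h\leq Cx$ and a probability
$\Pi$ on $\TT$ integrating every function of $\B$, such that
\begin{equation}\label{eq:gap}
\big|e^{-\lambda t}M_tf-\Pi(f)\,h\big|\leq C_p\,e^{-\omega t}\,h
\qquad\text{for }t\geq1\text{ and }|f|\leq x^p.
\end{equation}
For $f\in\B$ and $s\geq0$,
\begin{equation}\label{eq:eigen}
M_sh=e^{\lambda s}h,\qquad \Pi(h)=1,\qquad
\Pi(M_sf)=e^{\lambda s}\Pi(f),\qquad \Pi(\LL f)=\lambda\Pi(f).
\end{equation}
Finally, $\Pi$ is the law of $\RT_\pi$, where $\pi(n)=\Pi(\TT_n)$.
\end{proposition}

\begin{proof}
\emph{Step 1: Contraction of ratios.} Let $|f|\leq x^p$ and put
$R_tf=M_tf/M_tx$. By the semigroup property, $R_{t+s}f(T)$ is an average of the
values of $R_tf$:
\[
R_{t+s}f(T)=\sum_{U\in\TT}\frac{M_s(T,U)\,M_tx(U)}{M_s(M_tx)(T)}\;R_tf(U).
\]
So the intervals $I_t=[\inf R_tf,\sup R_tf]$ decrease with $t$. By
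Lemma~\ref{lem:single} and $\one_\bullet\leq x$, we have
$I_1\subset[-K_p,K_p]$. For $s=1$, Lemmas~\ref{lem:cut} and~\ref{lem:single}
bound the coefficient of $U=\bullet$ from below:
\[
\frac{M_1\one_\bullet(T)\,M_tx(\bullet)}{M_1(M_tx)(T)}
\geq\frac{M_1\one_\bullet(T)}{M_1x(T)}\geq\frac1{K_1}=:\omega.
\]
Thus $I_{t+1}\subset\omega R_tf(\bullet)+(1-\omega)I_t$ for $t\geq1$. The
intervals therefore shrink to a point $\ell(f)$, and
\begin{equation}\label{eq:ratio}
\sup_\TT|R_tf-\ell(f)|\leq C_p\,e^{-\omega t},\qquad t\geq1.
\end{equation}

\emph{Step 2: The eigenelements.} The limit $\ell$ is a positive linear form on
$\B$ with $\ell(x)=1$. The set $\{x\leq n\}$ is finite and
$|\ell(f\one_{\{x>n\}})|\leq\ell(x^{p+1})/n\to0$. Hence $\ell$ is integration
against a nonzero finite measure on $\TT$, and we put $\Pi=\ell/\ell(\one)$.

Let $\lambda=\ell(\LL x)$. By \eqref{eq:forward} and \eqref{eq:ratio},
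uniformly on $\TT$ for $t\geq1$,
\[
\partial_t\log\big(e^{-\lambda t}M_tx\big)=R_t(\LL x)-\lambda=O(e^{-\omega t}).
\]
Integrating, we find a positive function $h_0$ such that
$e^{-\lambda t}M_tx=h_0\exp(O(e^{-\omega t}))$. Multiplying by $R_tf$ and using
\eqref{eq:ratio} gives \eqref{eq:gap} with $h=\ell(\one)h_0$. The case $t=1$
gives $h\leq CM_1x\leq Cx$.

\emph{Step 3: Their properties.} Apply $M_s$ to \eqref{eq:gap} with $f=\one$ and
let $t\to\infty$; this gives $M_sh=e^{\lambda s}h$. The next two identities in
\eqref{eq:eigen} follow from \eqref{eq:gap} for the functions $h$ and $M_sf$.
The function $e^{-\lambda t}M_tf(\bullet)$ converges and its derivative tends to
$\Pi(\LL f-\lambda f)h(\bullet)$, which must therefore vanish. Lastly,
$\Pi(T)=\lim e^{-\lambda t}M_t(\bullet,T)/h(\bullet)$ depends only on $|T|$ by
Lemma~\ref{lem:unif}.
\end{proof}

\subsection{$L^2$ martingale}

By \eqref{eq:eigen} and the branching property, $W_t=e^{-\lambda t}\br{X_t,h}$
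is a nonnegative martingale. Let $W$ be its almost sure limit. We write
$\|\cdot\|$ for the norm of $L^2(\P)$. When $\lambda>0$, we decrease $\omega$ so
that $\omega<\lambda/2$.

\begin{proposition}\label{prop:L2}
Suppose $\lambda>0$. Then $\E[W]=h(\bullet)>0$, and for each $f\in\B$,
\[
\big\|\br{X_t,f}-e^{\lambda t}W\Pi(f)\big\|\leq Ce^{(\lambda-\omega)t},
\qquad t\geq0.
\]
\end{proposition}

\begin{proof}
Let $|\varphi|\leq x^p$ and $0\leq r\leq1$. Given $\F_s$, the variable
$\br{X_{s+r},\varphi}$ has mean $\br{X_s,M_r\varphi}$ and is a sum of
independent terms, one for each cluster of $\XX_s$. Bounding their variances by
\eqref{eq:yule} and then using \eqref{eq:gap}, we get
\begin{equation}\label{eq:step}
\big\|\br{X_{s+r},\varphi}-\br{X_s,M_r\varphi}\big\|^2
\leq C\,M_sx^{2p}(\bullet)\leq Ce^{\lambda s},
\end{equation}
where $C$ depends on $\varphi$ only through $p$. Applied to a multiple of $h$,
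this gives $\|W_{s+r}-W_s\|\leq Ce^{-\lambda s/2}$. Summing, we obtain
$\|W-W_t\|\leq Ce^{-\lambda t/2}$. This proves that $\E[W]=h(\bullet)$ and
settles the case $f=h$.

After subtracting $\Pi(f)h$, we may now assume $\Pi(f)=0$. Then, for some $p$,
we have $|M_tf|\leq Ce^{(\lambda-\omega)t}x^p$, by \eqref{eq:gap} for $t\geq1$
and by \eqref{eq:yule} for $t\leq1$. Follow $\br{X_s,M_{t-s}f}$ along
$s=0,1,\dots,\lfloor t\rfloor,t$ and bound each increment by \eqref{eq:step}.
Since $\lambda-\omega>\lambda/2$,
\[
\|\br{X_t,f}\|\leq|M_tf(\bullet)|
+C\sum_{k=0}^{\lfloor t\rfloor}e^{(\lambda-\omega)(t-k)}e^{\lambda k/2}
\leq Ce^{(\lambda-\omega)t}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:malthus}}

By \eqref{eq:gap}, we have
$\E|\XX_t|=M_t\one(\bullet)\sim h(\bullet)e^{\lambda t}$. By \eqref{eq:comp}, we
have $\E|\YY_t|=\theta\int_0^tM_sx(\bullet)\,\dd s$, where
$M_sx(\bullet)\sim\Pi(x)h(\bullet)e^{\lambda s}$. This gives both limits.

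If $\lambda>0$, then $\P[\tau=\infty]\geq\P[W>0]>0$ by
Proposition~\ref{prop:L2}. Suppose $\lambda\leq0$. Then $\E|\XX_k|$ is bounded,
so $\liminf_k|\XX_k|<\infty$ almost surely by Fatou's lemma. The next event of
any active cluster is a detection with probability at least
$q=\theta/(\beta+\theta+\gamma)$. Hence
$\P[\tau<\infty\mid\F_k]\geq q^{|\XX_k|}$, and almost surely this does not tend
to $0$. By L\'evy's zero-one law the left side tends to
$\one_{\{\tau<\infty\}}$, so $\tau<\infty$ almost surely. \qed

\section{Strong convergences}\label{sec:strong}

In this section $\lambda>0$. We first identify the event $\{W>0\}$ and then
prove the limits of Theorem~\ref{thm:lln}.

\subsection{Kesten--Stigum property}

\begin{proposition}\label{prop:KS}
Almost surely, $W>0$ if and only if $\tau=\infty$.
\end{proposition}

\begin{proof}
Clearly $W=0$ if $\tau<\infty$. Let $\sigma_k$ be the first time $t\geq k$ at
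which $\XX_t$ is empty or contains a cluster of size one. As long as neither
holds, some active cluster has a leaf, which is cut off at rate $\gamma$. So
$\sigma_k<\infty$ almost surely. On $\{\tau=\infty\}$ there is an active cluster
of size one at time $\sigma_k$. Keeping only its descendants in $W_t$, we see
that
\[
\P[W>0\mid\F_{\sigma_k}]\geq\P_\bullet[W>0]>0
\qquad\text{on }\{\tau=\infty\}.
\]
As $\sigma_k\uparrow\infty$, the left side tends to $\one_{\{W>0\}}$ by L\'evy's
zero-one law.
\end{proof}

\subsection{Strong law of large numbers for active and inactive clusters}

\begin{proposition}\label{prop:events}
For every weight $g$, we have
$e^{-\lambda t}A_t^g\to\lambda^{-1}W\,\Pi(Qg)$ almost surely and in $L^2$.
\end{proposition}

\begin{proof}
Put $Z=\lambda^{-1}W\,\Pi(Qg)$. By the definition of $N^g$,
\[
A_t^g-e^{\lambda t}Z
=-Z+N_t^g+\int_0^t\Big(\br{X_s,Qg}-e^{\lambda s}W\,\Pi(Qg)\Big)\dd s.
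\]
By \eqref{eq:comp} and \eqref{eq:gap}, we have
$\|N_k^g\|\leq Ce^{\lambda k/2}$. Doob's inequality for the martingale and
Proposition~\ref{prop:L2} for the integral give
\[
\Big\|\sup_{t\leq k}\big|A_t^g-e^{\lambda t}Z\big|\Big\|
\leq\|Z\|+2\|N^g_k\|+C\int_0^ke^{(\lambda-\omega)s}\,\dd s
\leq Ce^{(\lambda-\omega)k}.
\]
Multiply by $e^{-\lambda(k-1)}$ and sum over the integers $k>m$. We obtain
\[
\Big\|\sup_{t\geq m}\big|e^{-\lambda t}A_t^g-Z\big|\Big\|\leq Ce^{-\omega m},
\qquad m\in\N_+.
\]
The supremum is nonincreasing in $m$, so it tends to $0$ both in $L^2$ and
almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
Apply Proposition~\ref{prop:events} to the two weights of
Section~\ref{sec:pre}. For $e^{-\lambda t}\br{X_t,f}$ the limit is
$\lambda^{-1}W\Pi(\LL f)$, which equals $W\Pi(f)$ by \eqref{eq:eigen}. For
$e^{-\lambda t}\br{Y_t,f}$ it is $\lambda^{-1}\theta W\Pi(xf)$. By
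Proposition~\ref{prop:perron}, $\Pi$ is the law of $\RT_\pi$ and $\pi$ has
finite moments. The last assertion is Proposition~\ref{prop:KS}.
\end{proof}

\section{Phases and regularity}\label{sec:reg}

The limit theorems are now proved, and we turn to Theorem~\ref{thm:reg}. Here
$\lambda$ has any sign. Integrating Lemma~\ref{lem:single} against $\Pi$ gives
\begin{equation}\label{eq:mom}
\Pi(x^2)\leq K_2\,\Pi(\bullet).
\end{equation}
In particular $\Pi(T)\geq e^{-\lambda}\Pi(\bullet)M_1(\bullet,T)>0$ for every
$T$. Integrating the identities $(\LL+\theta)\one=(\gamma-\theta)(x-1)$ and
$\LL x=\beta x-\theta x^2$ then gives
\begin{equation}\label{eq:ids}
\lambda+\theta=(\gamma-\theta)\,\Pi(x-1),\qquad\lambda+\theta<\beta.
\end{equation}
Write $\overline f(n)=\E[f(\RT_n)]$ and $\Delta u(n)=u(n+1)-u(n)$. By
\eqref{eq:forward} and \eqref{eq:eigen} we have $\LL h=\lambda h$, which at the
tree $\bullet$ reads
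\begin{equation}\label{eq:h2}
\beta\,\Delta\overline h(1)=(\lambda+\theta)\,h(\bullet).
\end{equation}

\subsection{Monotonicity of $h$}

As in \cite[Section~6.3 and Appendix~B]{BGY}, we shift the generator by $\theta$
and use that both pieces of a cut grow stochastically with the size of the tree.
A maximum principle replaces the coupling constructed there.

\begin{lemma}\label{lem:mono}
The function $(\gamma-\theta)\overline h$ is nondecreasing on $\N_+$.
\end{lemma}

\begin{proof}
For $n\geq2$, let $Su(n)=\E[u(J)+u(n-J)]$, where $J$ has the law
\eqref{eq:split}. For $u=\one_{(k,\infty)}$ and $n>k\geq1$, summing
\eqref{eq:split} gives
\[
Su(n)=\frac1{k+1}\Big(1-\frac k{n-1}\Big)+1-\frac k{(n-1)(n-k)},
\]
which increases with $n$. Write a general $u$ as
$u(1)+\sum_k\Delta u(k)\one_{(k,\infty)}$. It follows that
$\Delta Su(n)=\sum_{k<n}w_{n,k}\Delta u(k)$ with coefficients $w_{n,k}\geq0$.
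The choice $u(n)=n$ shows that $\sum_{k<n}w_{n,k}=1$.

Put $u_t=(\gamma-\theta)e^{\theta t}\,\overline{M_t\one}$ and $d_t=\Delta u_t$.
By \eqref{eq:forward},
$\partial_tu_t=(\gamma-\theta)^2e^{\theta t}\,\overline{M_t(x-1)}\geq0$.
Differentiating $M_r(M_t\one)$ at $r=0$ also gives
$\partial_tM_t\one=\LL M_t\one$. We average this over $\TT_n$, using the counts
of Section~\ref{sec:rrt}:
\[
\partial_tu_t(n)=\beta n\,d_t(n)
+(n-1)\big(\gamma Su_t(n)-(\gamma+\theta)u_t(n)\big).
\]
For $n=1$ the last term is absent, so $d_t(1)\geq0$. For $n\geq2$,
\[
\partial_td_t(n)\geq\partial_tu_t(n+1)-\frac n{n-1}\,\partial_tu_t(n)=Gd_t(n),
\]
where
\[
Gd(n)=\beta(n+1)\,d(n+1)+\gamma n\sum_{k<n}w_{n,k}\,d(k)
-\Big(\frac{\beta n^2}{n-1}+(\gamma+\theta)n\Big)d(n).
\]
For $d(n)=n^2$ and $n\geq2$, we have
$Gd(n)\leq\beta(n+1)(2n+1)\leq4\beta n^2$. So for $\varepsilon>0$, the function
$z_t(n)=d_t(n)+\varepsilon e^{5\beta t}n^2$ satisfies
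$\partial_tz_t(n)>Gz_t(n)$ for $n\geq2$. It is positive for $t=0$ and for $n=1$.
On a bounded time interval it is also positive for all large $n$, because
$d_t(n)=O(n)$ there by \eqref{eq:yule}. If $z$ were not always positive, there
would thus be a first time $t>0$ with $z_t(n)=0$ for some $n\geq2$. At that
point $\partial_tz_t(n)\leq0\leq Gz_t(n)$, a contradiction. Letting
$\varepsilon\to0$ gives $d_t\geq0$. To conclude, note that
$e^{-(\lambda+\theta)t}u_t\to(\gamma-\theta)\overline h$ by \eqref{eq:gap}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}}

Let primes refer to a second triple $(\beta',\theta',\gamma')$. From
$\LL h=\lambda h$ and \eqref{eq:eigen},
\begin{equation}\label{eq:pert}
(\lambda'-\lambda)\,\Pi'(h)=\Pi'(\LL'h-\LL h).
\end{equation}

\emph{Continuity.} Let $\delta$ be the distance between the two triples. Since
$h\leq Cx$, we have $|\LL'h-\LL h|\leq C\delta x^2$, with $C$ depending only on
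the first triple. By \eqref{eq:mom},
$\Pi'(x^2)\leq K_2'\,\Pi'(h)/h(\bullet)$. So
$|\lambda'-\lambda|\leq CK_2'\delta$, and $K_2'$ is locally bounded.

\emph{Monotonicity.} We change one parameter at a time. For $\theta$, the right
side of \eqref{eq:pert} is $-(\theta'-\theta)\Pi'(xh)$, and $\Pi'(xh)>0$. For
$\gamma$, it is
\[
(\gamma'-\gamma)\sum_T\Pi'(T)\sum_e\big(h(T_e^0)+h(T_e^1)-h(T)\big).
\]
Each term of the double sum is nonnegative by Lemma~\ref{lem:cut} and
\eqref{eq:gap}. For the tree of size two, the inner sum equals
$(\beta-\lambda-\theta)h(\bullet)/\beta>0$ by \eqref{eq:h2} and \eqref{eq:ids}.
For $\beta$, the right side of \eqref{eq:pert} is
\[
(\beta'-\beta)\sum_{n\geq1}n\,\pi'(n)\,\Delta\overline h(n).
\]
If $\gamma\neq\theta$, each term of the sum is zero or has the sign of
$\gamma-\theta$, by Lemma~\ref{lem:mono}. The first term is nonzero by
\eqref{eq:h2} and \eqref{eq:ids}. If $\gamma=\theta$, then $\lambda=-\theta$ for
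all $\beta$ by \eqref{eq:ids}.

\emph{Existence of the phases.} We have just seen a negative value of $\lambda$.
Let $f=\one_\bullet+\frac32\one_{\TT_2}$. Then $\LL f$ equals $\beta/2-\theta$
at $\bullet$, equals $\gamma/2-3(\beta+\theta)$ on $\TT_2$, and is nonnegative
elsewhere. Hence $\lambda=\Pi(\LL f)/\Pi(f)>0$ when $\beta>2\theta$ and
$\gamma>6(\beta+\theta)$. By continuity, $\lambda$ also takes the value $0$. \qed

\section{Further discussion}\label{sec:further}

Section~8.2 of \cite{BGY} raises the case of a deterministic initial tree, whose
pieces need not be uniform. The proof above covers it. The estimate
\eqref{eq:gap} holds at every $T\in\TT$, and the proofs of
Theorems~\ref{thm:malthus} and~\ref{thm:lln} depend on the initial state only
through their constants. So both theorems and Corollary~\ref{cor:ratio} hold
under $\P_T$, with the same $\lambda$ and $\pi$, and with $\E_T[W]=h(T)$ when
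$\lambda>0$. By the branching property they extend to any finite initial forest.
We have not treated the more general growth rule of \cite{GSZ}.

\end{document}
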